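\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\R}{\ve R}
\newcommand{\uu}{\ve u}
\newcommand{\uP}{\ve u_{\rm P}}
\newcommand{\kk}{\ve k}
\newcommand{\D}{\mathcal D}
\newcommand{\LT}{\mathcal L}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Gravitational dynamics of a shuffled lattice: exact non-linear evolution
and universality of correlations in the limit of small shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first non-linear correlations in a self-gravitating shuffled lattice have
been modeled numerically by a perturbative phase followed, at a fitted time, by
a phase of nearest neighbor interaction. This model, and the approximate
universality which it explains, are expected to fail when the amplitude $\delta$
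of the shuffling tends to zero. In this article we solve the full softened
$N$-body dynamics in this limit, through and beyond the first encounters of
particles. We prove that the displacement of every particle becomes a fixed
function of its own displacement in linear theory. This function is given by the
motion of a single particle in a cube, attracted by its mirror images, and no
matching time enters. After a shift in time which we determine, the two point
correlation function converges to a non-Poissonian limit which is independent of
the amplitude, distribution and correlations of the initial displacements. The
results hold in a static and in an Einstein--de Sitter universe, for periodic
boxes whose side is at most an arbitrary fixed power of $\ln(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}

Most cosmological $N$-body simulations begin with particles placed very close to
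the sites of a simple cubic lattice \cite{efstathiou}. How the first non-linear
correlations then form, and how much of their form is due to the lattice, are
questions which have been approached mainly by simulation and by perturbation
theory. A simple setting for them is the ``shuffled lattice'' (SL), in which the
displacements are independent, with root mean square $\delta$ in units of the
lattice spacing \cite{sl1,sl2}.

For this system Baertschiger, Joyce, Sylos Labini and Marcos \cite{bjsm} found
that the early evolution of the two point correlation function is well
reproduced in two phases. In the first the force is linearized in the
displacements, an approximation known as particle linear theory (PLT)
\cite{joyce05,marcos06}. In the second each particle feels only its nearest
neighbor (NN), as it does at early times in a Poisson distribution \cite{bs04}.
The time of the switch is fitted to the simulations. For the values
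$\delta\gtrsim0.03$ which they studied, the first phase leaves the particles in a
nearly Poissonian arrangement at small scales, and this accounts for the
approximate ``universality'' of the correlations. They pointed out that the
argument must fail as $\delta\to0$, when the fastest growing modes of the lattice
take over, and that this limit is hard to simulate. The non-linear correlations
in this limit were left undetermined.

We determine them here, with complete proofs. Our main result is that, as
$\delta\to0$, the exact displacement $\uu$ of the particle from site $\R$ is
related to its displacement $\uP$ in PLT by
\be
\uu(\R,t)=\ve Y\big(\uP(\R,t)\big)+o(1),
\label{intro}
\ee
simultaneously for all particles, from $t=0$ until any fixed time after the
onset of non-linearity. The function $\ve Y$ is defined by an ordinary
differential equation with three degrees of freedom. It follows that there is an
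exact universality in this limit, in a class different from that of the Poisson
distribution. We obtain the limiting correlation function and the time at which
it appears, with no fitted parameter.

The closest previous work is restricted to the linear regime. Joyce and Marcos
\cite{jm07} showed with PLT, up to shell crossing, that a simulation departs from
the fluid limit as its starting red-shift tends to infinity. Methods to correct
or avoid such effects have since been developed \cite{garrison,list,hahn}. The
largest eigenvalue of PLT, and its position in the Brillouin zone, are known from
numerical evaluations of dipolar sums \cite{lt,ck,marcos06}. The other end of
this spectrum has been treated rigorously by Giuliani \cite{giuliani}, but we
have found no proof for the end needed here (see also the remark in
\cite{suscept}). We give one, using the classical device of Neumann bracketing
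\cite{ch}.

Two further ideas are taken from other contexts. That the escape from an unstable
state is a non-linear function of a Gaussian variable is the basis of Suzuki's
scaling theory \cite{suzuki}. For the Allen--Cahn equation this has been proved,
with a time shift containing a double logarithm like ours, in \cite{hlr,bvv}. The
control of the first phase by a bootstrap follows the theory of non-linear
instability \cite{gs,grenier}. The particular difficulties of the present problem
are that the force is of long range, that the dynamics is not dissipative, and
that the particles have to be followed after they meet.

In Sec.~\ref{sec2} we define the system and establish the properties of the force
which we need. In Sec.~\ref{sec3} we state the main result, prove it, and deduce
the form of the correlations. Its scope and its bearing on simulations are
discussed in Sec.~\ref{sec4}.

\section{Properties of initial conditions and of the force}
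\label{sec2}

We measure lengths in units of the lattice spacing and times in units of
$\tau_{\rm dyn}=1/\sqrt{4\pi G\rho_0}$. There are $N=L^3$ particles in a periodic
box of even side $L$, at positions $\R+\uu(\R,t)$ with $\R\in\Z^3$ modulo $L$.
They obey
\be
\ddot\uu+\Gamma\dot\uu=\ve F[\uu],\qquad
\ve F[\uu](\R)=-\sum_{\R'\ne\R}\nabla v_L\big(\R-\R'+\uu(\R)-\uu(\R')\big),
\label{eom}
\ee
where the sum is over the box, and $v_L$ is the periodic solution of
$\nabla^2v_L(\ve x)=\sum_{\ve n\in\Z^3}\varrho(\ve x+L\ve n)-1/N$. The softening
kernel $\varrho$ is a fixed, non-negative, radial $C^2$ function of unit mass
which vanishes for $|\ve x|\ge\varepsilon$, with $\varepsilon\le1/4$. We write $v$
for the potential of one particle in infinite space, so that $v=-1/(4\pi r)$ for
$r\ge\varepsilon$. The constant $\Gamma\ge0$ vanishes in the static universe of
\cite{bjsm}. An Einstein--de Sitter (EdS) universe, with comoving softening,
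corresponds to $\Gamma=1/\sqrt6$, with $t$ equal to $\sqrt{3/2}$ times the
logarithm of the scale factor.

Denoting Fourier transforms by a tilde, we take initial conditions
\be
\tilde\uu(\kk,0)=\delta\,H(\kk)\,\tilde{\boldsymbol\eta}(\kk),\qquad
\dot\uu(0)=\beta\,\uu(0),\qquad\beta\ge0 .
\label{ic}
\ee
The vectors $\boldsymbol\eta(\R)$ are independent and identically distributed,
with zero mean, unit covariance and
$\langle e^{c|\boldsymbol\eta|^2}\rangle<\infty$ for some $c>0$. The matrix
$H(\kk)=\overline{H(-\kk)}$ is a fixed function on the Brillouin zone, bounded
for $\kk\neq0$ by an inverse power of $|\kk|$. We assume that, for $\nu=1,2,3$,
the element $(HH^\dagger)_{\nu\nu}$ is continuous at the point
$\ve X_\nu=\pi\ve e_\nu$, with the same value $g>0$ at the three points. The SL,
with top-hat or Gaussian shuffling, has $H=1/\sqrt3$, $g=1/3$ and $\beta=0$.
Gaussian initial conditions generated with the Zeldovich approximation are also
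included, provided the input power spectrum is continuous and positive at the
Nyquist frequency.

The limit we study is
\be
\delta\to0,\qquad 2\le L\le[\ln(1/\delta)]^p,
\label{limit}
\ee
where $p$ is fixed but arbitrary. The letters $C$ and $c$ denote positive
constants, independent of $\delta$ and $L$, which may change from line to line.
We write $\|\uu\|=\max_\R|\uu(\R)|$.

\subsection{Force on a particle}

The force vanishes on the perfect lattice. Its Taylor expansion is
$\ve F[\uu]=\D\uu+\ve Q[\uu]$, where $\D$ is the dynamical matrix of PLT. The
third derivatives of $v_L$ are the absolutely convergent sums over images of
those of $v$, and so
\be
\ve Q[\uu](\R)=-\sum_{\R'\in\Z^3}
\big[\nabla v(\ve x+\ve h)-\nabla v(\ve x)-(\ve h\cdot\nabla)\nabla v(\ve x)\big],
\qquad \ve x=\R-\R',\quad\ve h=\uu(\R)-\uu(\R').
\ee
The third derivatives of $v$ are bounded by $C(1+r)^{-4}$. The derivative of the
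bracket with respect to $\ve h$ is thus at most
$C|\ve h|(1+|\ve h|)^4(1+|\ve x|)^{-4}$. If $\|\uu\|,\|\uu'\|\le M$ and
$\ve w=\uu-\uu'$, it follows that
\be
\big|\ve Q[\uu](\R)-\ve Q[\uu'](\R)\big|\le
CM(1+M)^4\sum_{\R'\ne\R}\frac{|\ve w(\R)|+|\ve w(\R')|}{|\R-\R'|^4}.
\label{Q}
\ee
This bound does not require the displacements to be small.

By Newton's theorem $\D$ is the same for all radial kernels of range less than
one. To compute it we may therefore replace $\varrho$ by $\chi*\chi$, where
$\chi\ge0$ is smooth, radial, of unit mass and supported in $|\ve x|\le1/4$. This
gives the standard expression (cf.\ \cite{marcos06})
\be
\tilde\D(\kk)=\sum_{\ve K\ne-\kk}\tilde\chi(\kk+\ve K)^2\,
\frac{(\kk+\ve K)(\kk+\ve K)^T}{|\kk+\ve K|^2}-\kappa,\qquad
\kappa=\frac13\sum_{\ve K\ne0}\tilde\chi(\ve K)^2,
\label{D}
\ee
with $\ve K\in2\pi\Z^3$. This symmetric matrix is bounded below by $-\kappa$. It
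is smooth except at $\kk=0$, where its derivatives of order $j$ are
$O(|\kk|^{-j})$.

\subsection{Fastest growing modes}

Let $\sigma_\mu$ be the reflection of the $\mu$-th coordinate, and
$\sigma^\R={\rm diag}((-1)^{R_1},(-1)^{R_2},(-1)^{R_3})$. We call
$\uu(\R)=\sigma^\R\ve y$ a {\it mirror configuration}: it consists of one particle
at $\ve y$ and of its images in the faces of the unit cube. These are exactly the
configurations for which the differences
\be
\Delta_\mu\uu(\R)=\sigma_\mu\uu(\R+\ve e_\mu)-\uu(\R)
\ee
all vanish. We now show that there is a number $\Lambda$ such that
$\D\uu=\Lambda\uu$ for mirror configurations, while for any $\uu$ and any $L$
\be
\sum_\R\uu\cdot(\Lambda-\D)\uu\ \ge\ c\sum_{\R,\mu}|\Delta_\mu\uu|^2 .
\label{gap}
\ee

Define $\ve P(\ve x)=\sum_\R\uu(\R)\chi(\ve x-\R)$, and let $\Pi$ be the
orthogonal projection, in $L^2$ of the box, onto gradients of periodic functions.
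Eq.~(\ref{D}) and Parseval's identity give
\be
\sum_\R\uu\cdot\D\uu=\int|\Pi\ve P|^2-\kappa\sum_\R|\uu|^2 .
\ee
Let $\Pi'$ be the projection onto the larger space of fields which are gradients
separately in each unit cube centered on a site. In the cube centered on $\R$ we
have $\Pi'\ve P=\nabla\psi_{\uu(\R)}(\ve x-\R)$. Here $\psi_{\ve b}$ is the
solution of zero mean, in the cube centered on the origin, of
$\nabla^2\psi_{\ve b}=\ve b\cdot\nabla\chi$ with Neumann boundary conditions. It
is linear in $\ve b$ and covariant under the symmetries of the cube. Hence
$\int|\nabla\psi_{\ve b}|^2$ is a multiple of $|\ve b|^2$, which we write as
$(\Lambda+\kappa)|\ve b|^2$. As the two spaces are nested,
\be
\sum_\R\uu\cdot(\Lambda-\D)\uu=\int|\Pi'\ve P|^2-\int|\Pi\ve P|^2
=\int|\Pi'\ve P-\Pi\ve P|^2 .
\label{pyth}
\ee

On the face $x_\mu=1/2$ we have $\ve x-\ve e_\mu=\sigma_\mu\ve x$, and
$\psi_{\ve b}(\sigma_\mu\ve x)=\psi_{\sigma_\mu\ve b}(\ve x)$. The potential of
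$\Pi'\ve P$ therefore jumps, across the face between $\R$ and $\R+\ve e_\mu$, by
$\psi_{\ve b}$ with $\ve b=\Delta_\mu\uu(\R)$. For a mirror configuration there
are no jumps, so that $\Pi'\ve P=\Pi\ve P$. The non-negative form (\ref{pyth})
then vanishes, which means that $\D\uu=\Lambda\uu$.

In the general case we use the fact that the potential of $\Pi\ve P$ has no
jumps. The trace and Poincar\'e inequalities in the two cubes adjacent to the
face give
\be
\min_{\rm const}\int_{\rm face}|\psi_{\ve b}-{\rm const}|^2\le
C\int_{\rm two\ cubes}|\Pi'\ve P-\Pi\ve P|^2 .
\label{trace}
\ee
The left side is a quadratic form in $\ve b$, and it is positive definite. Suppose
indeed that $\psi_{\ve b}$ is constant on a face. Its normal derivative also
vanishes there, and it is harmonic outside the support of $\chi$, so by unique
continuation it is constant on the whole boundary of the cube. Then
$\int\nabla\psi_{\ve b}=0$. But multiplying the equation for $\psi_{\ve b}$ by
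$\ve x$ and integrating gives $\int\nabla\psi_{\ve b}=\ve b$, so $\ve b=0$.
Summing Eq.~(\ref{trace}) over the faces proves Eq.~(\ref{gap}).

In reciprocal space $\Delta_\mu$ is diagonal, with $\nu$-th entry
$e^{i(\kk-\ve X_\nu)_\mu}-1$. Since $L$ is arbitrary, Eq.~(\ref{gap}) gives, for
all $\kk$,
\be
\Lambda-\tilde\D(\kk)\ge c\,{\rm diag}
\big(|\kk-\ve X_1|^2,|\kk-\ve X_2|^2,|\kk-\ve X_3|^2\big),
\label{gapk}
\ee
distances being taken modulo $2\pi\Z^3$. The largest eigenvalue $\Lambda$ is thus
attained only at the three points $\ve X_\nu$. At each of them it is simple, with
eigenvector $\ve e_\nu$, and the maximum is non-degenerate. We denote by $\lambda$
the corresponding growth rate, i.e., the positive root of
$\lambda^2+\Gamma\lambda=\Lambda$. By cubic symmetry the growth rate of the
leading mode at $\kk=\ve X_\nu+\ve q$ is
\be
\lambda(\kk)=\lambda-b(\ve q)+O(q^4),\qquad
b(\ve q)=b_\parallel q_\nu^2+b_\perp(q^2-q_\nu^2),
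\label{disp}
\ee
where $b_\parallel,b_\perp>0$ are numbers determined by Eq.~(\ref{D}) and
$\Gamma$.

\subsection{Force in a mirror configuration}

A mirror configuration is symmetric under reflection in every face of the cubes,
and has period two. The force in it is therefore $\sigma^\R\ve f(\ve y)$, where,
for any $L$,
\be
\ve f=-\nabla V,\qquad
V(\ve y)=\frac12\sum_{\ve n\in\{0,1\}^3,\ \ve n\ne0}
v_2\big((1-\sigma^{\ve n})\ve y-\ve n\big).
\label{V}
\ee
The potential $V$ is of class $C^3$, even, and of period one in each coordinate.

The force can be summed plane by plane. For $\varepsilon<x_1<2-\varepsilon$, the
solution of Poisson's equation in Fourier series in $(x_2,x_3)$ gives
\be
\partial_1v_2(\ve x)=\frac18\sum_{\ve m\in\Z^2}
\frac{\sinh[\pi|\ve m|(1-x_1)]}{\sinh\pi|\ve m|}\,e^{i\pi(m_2x_2+m_3x_3)},
\label{slab}
\ee
the term $\ve m=0$ being understood as a limit. Only the four terms with $n_1=1$
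in Eq.~(\ref{V}) contribute to $f_1$. Adding them we find, for
$|y_1|<(1-\varepsilon)/2$,
\be
f_1(\ve y)=\frac12\sum_{\ve m\in\Z^2}
\frac{\sinh(2\pi|\ve m|y_1)}{\sinh\pi|\ve m|}
\prod_{\mu=2,3}\cos^2\!\big[\pi m_\mu(\tfrac12-y_\mu)\big],
\label{f}
\ee
and likewise for the other components. All terms have the sign of $y_1$, and the
term $\ve m=0$ is $y_1$ itself. Linearizing at $\ve y=0$ gives
\be
\Lambda=\sum_{\ve n\in\Z^2}\frac{2\pi|\ve n|}{\sinh2\pi|\ve n|}
=1+0.0939+0.0098+\dots\approx1.104,
\label{Lambda}
\ee
in agreement with the known numerical value. In the fluid limit the eigenvalue
is $1$.

\subsection{Bounds on the linear evolution}

Because $\D(\R)$ decays only as $R^{-3}$, bounds on individual displacements lose
a logarithm. Let $m(\kk)$ be a periodic matrix function bounded by $B$, whose
derivatives of order $j\le4$ are bounded by $B\,{\rm dist}(\kk,\pi\Z^3)^{-j}$.
Then multiplication by $m$ in reciprocal space increases $\|\uu\|$ by a factor of
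at most $CB\ln L$. To see this, split $m$ smoothly into shells at distance of
order $2^{-l}$ from $\pi\Z^3$. Four integrations by parts bound the kernel of each
shell by $CB\,2^{-3l}(1+2^{-l}R)^{-4}$, whose sum over $\Z^3$ is at most $CB$.
Periodization does not increase this sum. Only $O(\ln L)$ shells contain wave
vectors of the box, and the eight points of $\pi\Z^3$ in the zone contribute at
most $CB$.

We use three consequences:
\begin{align}
\|\D\uu\|&\le C\ln L\,\|\uu\|,\label{b1}\\
\|(\D-\Lambda)\uu\|&\le C\ln L\,\max_\mu\|\Delta_\mu\uu\|,\label{b2}\\
\|G_t(\D)\uu\|&\le C(1+t)^6e^{\lambda t}\ln L\,\|\uu\|.\label{b3}
\end{align}
Here $G_t(z)$ is any entry of the fundamental matrix of
$\ddot x+\Gamma\dot x=zx$.

The first bound is immediate from Eq.~(\ref{D}). For the second, set
$E=\sum_\mu\tilde\Delta_\mu^\dagger\tilde\Delta_\mu$, which is diagonal, and write
$\Lambda-\tilde\D=\sum_\mu[(\Lambda-\tilde\D)E^{-1}\tilde\Delta_\mu^\dagger]
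\tilde\Delta_\mu$. The $\nu$-th column of $\Lambda-\tilde\D$ is smooth near
$\ve X_\nu$ and vanishes there, which compensates the singularity of order
$1/|\kk-\ve X_\nu|$ of the factor multiplying it. The brackets, with this column
set to zero at $\ve X_\nu$, thus satisfy our hypotheses with $B=C$.

For the third, note that $G_t(z)$ is entire. It is a combination of
$e^{-\Gamma t/2}\cosh\Omega t$ and $e^{-\Gamma t/2}\Omega^{-1}\sinh\Omega t$, with
$\Omega^2=z+\Gamma^2/4$. On the contour at distance $1/(1+t)$ from the interval
$[-\kappa,\Lambda]$ we have $|{\rm Re}\,\Omega|\le\lambda+\Gamma/2+C/(1+t)$, and
so $|G_t|\le C(1+t)e^{\lambda t}$. In Cauchy's formula for $G_t(\tilde\D(\kk))$, a
derivative of order at most four in $\kk$ produces at most five resolvents, each
bounded by $1+t$. This gives $B=C(1+t)^6e^{\lambda t}$.

\section{Non-linear evolution}
\label{sec3}

\subsection{Two phase evolution}

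Mirror configurations are preserved by the full dynamics, which for them reduces
to
\be
\ddot{\ve y}+\Gamma\dot{\ve y}=\ve f(\ve y).
\label{ode}
\ee
For each vector $\ve a$ this equation has exactly one solution with
$\ve y(s)=\ve ae^{\lambda s}+O(e^{2\lambda s})$ as $s\to-\infty$. For small
$|\ve a|$ it is the fixed point of
\be
\ve y(s)=\ve ae^{\lambda s}+\int_{-\infty}^s
\frac{e^{\lambda(s-s')}-e^{-(\lambda+\Gamma)(s-s')}}{2\lambda+\Gamma}\,
\big[\ve f(\ve y(s'))-\Lambda\ve y(s')\big]\,ds',
\ee
which is a contraction in the norm $\sup_{s\le0}e^{-\lambda s}|\ve y(s)|$. Other
values of $\ve a$ are obtained by a shift in time. We define
$\ve Y(\ve a)=\ve y(0)$, so that $\ve y(s)=\ve Y(\ve ae^{\lambda s})$.

By uniqueness $\ve Y$ commutes with the reflections $\sigma_\mu$. The integral
equation shows that $\ve y(0)$ and $\dot{\ve y}(0)$ are Lipschitz functions of
small $\ve a$, equal to $\ve a$ and $\lambda\ve a$ up to $O(|\ve a|^2)$. The energy
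does not increase, so
\be
|\dot{\ve y}|^2\le2[V(0)-V(\ve y)],
\label{energy}
\ee
which is bounded. As the derivative of $\ve f$ is bounded too, integration over a
time of order $\ln(1+|\ve a|)$ gives
\be
|\ve Y(\ve a)|\le C\ln(1+|\ve a|),\qquad
|\ve Y(\ve a)-\ve Y(\ve a')|\le C(1+|\ve a|+|\ve a'|)^C|\ve a-\ve a'| .
\label{Y}
\ee

Next we fix the origin of time. Let
\be
\Theta(t)=\frac1N\sum_{\ve q\in(2\pi/L)\Z^3}e^{-2t\,b(\ve q)},\qquad
c_0=\frac{\lambda+\Gamma+\beta}{2\lambda+\Gamma},
\ee
where $c_0$ is the weight of the growing solution in the initial condition
(\ref{ic}). We define $T$ as the largest solution of
\be
g\,c_0^2\,\delta^2e^{2\lambda T}\,\Theta(T)=1 .
\label{T}
\ee
For $t\geq1$, $\Theta(t)$ lies between two constant multiples of
$(L^{-1}+t^{-1/2})^3$. Hence $\lambda T\sim\ln(1/\delta)$ and
$\delta e^{\lambda T}\le CT^{3/4}$. For $L\gg\sqrt T$ the sum becomes an integral,
and
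\be
\lambda T=\ln\frac1\delta+\frac34\ln\ln\frac1\delta
+\frac12\ln\frac{(8\pi/\lambda)^{3/2}\,b_\parallel^{1/2}\,b_\perp}{g\,c_0^2}+o(1).
\label{Tlarge}
\ee
For $L\ll\sqrt T$ we have instead $\lambda T=\ln[\sqrt{N/g}/(c_0\delta)]+o(1)$.

The correlation function $\xi$ is defined by pair counting. For a Lipschitz
function $\varphi$ of compact support let
\be
\mathcal C[\varphi,t]=\frac1N\sum_{\R}\ \sum_{\ve n\in\Z^3,\,\ve n\ne0}
\varphi\big(\ve n+\uu(\R+\ve n,t)-\uu(\R,t)\big),
\ee
so that $\langle\mathcal C[\varphi,t]\rangle=\int\varphi\,(1+\xi)\,d^3r$. Let $\uP$
be the solution of $\ddot\uu+\Gamma\dot\uu=\D\uu$ with the initial conditions
(\ref{ic}). We shall prove the following, in the limit (\ref{limit}).

\begin{itemize}
\item {\bf Trajectories:} For any fixed $s_1$, with probability at least
$1-Ce^{-c(\ln T)^2}$,
\be
\max_{0\le t\le T+s_1}\ \max_\R\
\big|\uu(\R,t)-\ve Y\big(\uP(\R,t)\big)\big|\le T^{-1/2+o(1)} .
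\label{main1}
\ee

\item {\bf Correlations:} Suppose that $L\to\infty$, or that $\boldsymbol\eta$ is
Gaussian. Then, for every fixed $s$,
\be
\int\varphi(\ve r)\,[1+\xi(\ve r,T+s)]\,d^3r\ \longrightarrow\
\Big\langle\sum_{\ve n\ne0}
\varphi\big(\ve n+(\sigma^{\ve n}-1)\ve Y(e^{\lambda s}\ve A)\big)\Big\rangle ,
\label{main2}
\ee
where $\ve A$ is a Gaussian vector of zero mean and unit covariance.

\item {\bf Self-averaging:} If $L/\sqrt T\to\infty$, then $\mathcal C[\varphi,T+s]$
itself converges in probability to the same limit.
\end{itemize}

The right side of Eq.~(\ref{main2}) defines a correlation function
$\xi_*(\ve r,s)$ which depends only on $\Gamma$ and the softening. The amplitude
$\delta$, the distribution of $\boldsymbol\eta$, the matrix $H$, the initial
velocities and $N$ enter only through $T$.

\subsection{Perturbative phase}
\label{linear}

We write $\LT=\ln T$, and note that $\ln L\le C\LT$ and $N\le T^C$. Consider a
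field obtained from $\boldsymbol\eta$ by a multiplier $m(\kk)$, and let
$[m]^2=N^{-1}\sum_\kk|m(\kk)|^2$. At each site it is a linear combination of the
$\boldsymbol\eta(\R)$ whose squared coefficients sum to $[m]^2$. By the Chernoff
bound and a sum over sites, its maximum exceeds $\LT\,[m]$ with probability at
most $Ce^{-c\LT^2}$. We shall apply this to a fixed number of fields, and we work
on the event that none of them exceeds its bound.

The first application gives $\|\uu(0)\|\le\delta\,T^C$. By Eq.~(\ref{b3}) there is
then a constant $C_1$ such that $\|\uP(t)\|\le T^{C_1}e^{\lambda(t-T)}$ for
$t\le T$. We define $s_0$, which is of order $\LT$, by
$e^{-\lambda s_0}=T^{-2C_1-1}$. As long as $t\le T-s_0$ and
$\|\uu(t)\|\le2T^{C_1}e^{\lambda(t-T)}$, Duhamel's formula with Eqs.~(\ref{Q}) and
(\ref{b3}) gives
\be
\|\uu-\uP\|+\|\dot\uu-\dot\uu_{\rm P}\|\le
C\LT\,T^{2C_1}e^{2\lambda(t-T)}\int_0^\infty(1+\tau)^6e^{-\lambda\tau}d\tau
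\le\frac{C\LT}{T}\,e^{\lambda(t-T)} .
\label{phase1}
\ee
This improves the assumed bound, so that by continuity Eq.~(\ref{phase1}) holds up
to $t=T-s_0$. On this interval $\uu$ and $\ve Y(\uP)$ are both $O(1/T)$, and
Eq.~(\ref{main1}) holds there.

We now describe the field which this phase produces. Let $m_t(\kk)$ be the
multiplier which gives $\uP(t)$, and take $T/2\le t\le T$. By Eq.~(\ref{gapk}),
all modes except the leading ones in small fixed neighborhoods of the $\ve X_\nu$
contribute at most $e^{-cT}$ to $m_t$ and $\dot m_t$. Up to such terms,
$\dot m_t=\lambda(\kk)m_t$ and
\be
m_t(\ve X_\nu+\ve q)=\delta\,e^{\lambda(\kk)t}\,
\big[c_0\,\ve e_\nu\ve e_\nu^T+O(q)\big]H(\kk),
\label{mt}
\ee
where the bracket is independent of $t$, and $cq^2\le\lambda-\lambda(\kk)\le Cq^2$.
We also have $\tilde\Delta_\mu\ve e_\nu=O(q)$ near $\ve X_\nu$, and
\be
\frac1N\sum_{\ve q}q^{2j}e^{-cTq^2}\le CT^{-j}\,\Theta(T),\qquad j=0,1,2 .
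\label{sums}
\ee
With Eq.~(\ref{T}) this gives $[m_T]\le C$ and $[\tilde\Delta_\mu m_T]\le CT^{-1/2}$.
The multipliers $e^{\lambda s_0}m_{T-s_0}-m_T$ and
$e^{\lambda s_0}\dot m_{T-s_0}-\lambda m_T$ contain a factor $O(s_0q^2)$, so that
their norms are at most $Cs_0/T$. The field $\ve a(\R)=\uP(\R,T)$ therefore
satisfies
\begin{gather}
\|\ve a\|\le C\LT,\qquad\|\Delta_\mu\ve a\|\le C\LT\,T^{-1/2},\label{a1}\\
\|e^{\lambda s_0}\uP(T-s_0)-\ve a\|+
\|e^{\lambda s_0}\dot\uu_{\rm P}(T-s_0)-\lambda\ve a\|\le C\LT^2/T .\label{a2}
\end{gather}
Thus PLT brings the system locally close to a mirror configuration, with an
amplitude which varies slowly from place to place.

\subsection{Transition to the non-linear phase}

For $t=T+s$, with $-s_0\le s\le s_1$, we compare the exact solution with
\be
\ve U(\R,s)=\ve Y\big(e^{\lambda s}\ve a(\R)\big).
\ee
Since $\ve Y$ commutes with reflections, Eqs.~(\ref{Y}) and (\ref{a1}) give
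\be
\|\ve U\|\le C\min(\LT e^{\lambda s},\ln\LT),\qquad
\gamma\equiv\max_\mu\|\Delta_\mu\ve U\|\le\LT^C\,T^{-1/2}e^{\lambda s}.
\label{U}
\ee

We first bound the residual
$\boldsymbol\rho=\ve F[\ve U]-\ddot{\ve U}-\Gamma\dot{\ve U}$. Fix $\R$, and let
$\bar{\ve U}(\R')=\sigma^{\R'-\R}\ve U(\R)$ be the mirror configuration which
agrees with $\ve U$ at $\R$. By Eq.~(\ref{ode}), at this site,
$\ddot{\ve U}+\Gamma\dot{\ve U}=\ve F[\bar{\ve U}]=\Lambda\ve U+\ve Q[\bar{\ve U}]$.
Hence
\be
\boldsymbol\rho(\R)=\big((\D-\Lambda)\ve U+\ve Q[\ve U]-\ve Q[\bar{\ve U}]\big)(\R).
\ee
Summing differences along a lattice path gives
$|\ve U(\R')-\bar{\ve U}(\R')|\le C\gamma\min(|\R-\R'|,L)$. Using Eq.~(\ref{b2})
for the first term, and Eq.~(\ref{Q}) with
$\sum_{\ve n\ne0}n^{-4}\min(n,L)\le C\ln L$ for the other two, we obtain
\be
\|\boldsymbol\rho\|\le\LT^C\,T^{-1/2}e^{\lambda s}.
\label{res}
\ee

The error $\ve w=\uu-\ve U$ obeys
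\be
\ddot{\ve w}+\Gamma\dot{\ve w}=\D\ve w+\ve Q[\uu]-\ve Q[\ve U]+\boldsymbol\rho .
\label{w}
\ee
We estimate it separately before and after the time $-s_*$ defined by
$e^{-\lambda s_*}=\LT^{-9}$.

For $-s_0\le s\le-s_*$ let $z(s)=e^{-\lambda s}(\|\ve w\|+\|\dot{\ve w}\|)$.
Eqs.~(\ref{phase1}) and (\ref{a2}), together with the behavior of $\ve Y$ near the
origin, give $z(-s_0)\le C\LT^2/T$. While $z\le1$, both $\uu$ and $\ve U$ are
bounded by $C\LT e^{\lambda s}\le1$. Eq.~(\ref{Q}) then gives
$\|\ve Q[\uu]-\ve Q[\ve U]\|\le C\LT e^{\lambda s}\|\ve w\|$. The interval has
length at most $C\LT$, so the prefactor of $e^{\lambda t}$ in Eq.~(\ref{b3}) is at
most $C\LT^7$. Duhamel's formula gives
\be
z(s)\le\LT^CT^{-1/2}+C\LT^8\int_{-s_0}^se^{\lambda s'}z(s')\,ds'
\le\LT^CT^{-1/2}+\frac C\LT\max_{s'\le s}z(s').
\ee
It follows that $z\le2\LT^CT^{-1/2}$ on the whole interval, and in particular that
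$z$ never reaches $1$.

For $-s_*\le s\le s_1$, which includes the encounters of particles, we use a
cruder estimate. While $\|\ve w\|\le1$ the displacements are at most $C\ln\LT$. By
Eqs.~(\ref{Q}) and (\ref{b1}) the right side of Eq.~(\ref{w}) is then bounded by
$C\LT\|\ve w\|+\|\boldsymbol\rho\|$. Because the equation is of second order, the
growth rate which this allows is only $C\sqrt\LT$. Indeed the quantity
$Z=\sqrt\LT\,\|\ve w\|+\|\dot{\ve w}\|$ satisfies
$\dot Z\le C\sqrt\LT\,Z+\|\boldsymbol\rho\|$ almost everywhere. The interval has
length at most $C\ln\LT$, and so
\be
\|\ve w\|\le T^{-1/2}\exp\big(C\sqrt\LT\,\ln\LT\big)=T^{-1/2+o(1)} .
\label{wfinal}
\ee
Once more the assumed bound is never reached, so Eq.~(\ref{wfinal}) holds up to
$s_1$.

Finally, the difference $\uP(T+s)-e^{\lambda s}\ve a$ solves the linear equation
with source $e^{\lambda s}(\D-\Lambda)\ve a$. By Eqs.~(\ref{b2}), (\ref{b3}),
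(\ref{a1}) and (\ref{a2}) it is at most $\LT^CT^{-1/2}e^{\lambda s}$ on
$[-s_0,s_1]$. By Eq.~(\ref{Y}) we may thus replace $\ve U$ by $\ve Y(\uP)$ in
Eq.~(\ref{wfinal}). This completes the proof of Eq.~(\ref{main1}).

\subsection{Origin of universality of non-linear correlations}

\subsubsection{Convergence of the correlation function}

The field $\ve a$ is statistically homogeneous, with covariance
$N^{-1}\sum_\kk m_Tm_T^\dagger$ at one site. Wave vectors at a distance greater
than $T^{-1/3}$ from the $\ve X_\nu$ contribute negligibly to this sum. For the
others the quartic term in Eq.~(\ref{disp}), multiplied by $T$, tends to zero.
Eqs.~(\ref{mt}) and (\ref{T}) then show that the covariance tends to the identity.
The coefficient of any one $\boldsymbol\eta(\R)$ in $\ve a(0)$ is at most
$N^{-1}\sum_\kk|m_T|\le C\,\Theta(T)^{1/2}$, which tends to zero if $L\to\infty$.
By Lindeberg's theorem $\ve a(0)$ converges in law to $\ve A$. If
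$\boldsymbol\eta$ is Gaussian the convergence of the covariance is enough.

On the event considered in Sec.~\ref{linear}, only pairs with
$|\ve n|\le C\ln\LT$ contribute to $\mathcal C[\varphi,T+s]$. For these,
Eqs.~(\ref{U}) and (\ref{wfinal}) give
$\uu(\R+\ve n)=\sigma^{\ve n}\ve U(\R)+O(T^{-1/2+o(1)})$. Therefore
\be
\mathcal C[\varphi,T+s]=\frac1N\sum_\R\Phi\big(\ve Y(e^{\lambda s}\ve a(\R))\big)+o(1),
\qquad\Phi(\ve y)=\sum_{\ve n\ne0}\varphi\big(\ve n+(\sigma^{\ve n}-1)\ve y\big).
\label{Phi}
\ee
The function $\Phi$ is continuous, and it is bounded because a mirror
configuration is a union of eight lattices. Outside this event we have
$|\mathcal C|\le CN\le T^C$, and the contribution to the mean is at most
$T^Ce^{-c\LT^2}\to0$. This proves Eq.~(\ref{main2}).

To prove self-averaging, let $S(\ve n)=\langle\ve a(0)\ve a(\ve n)^T\rangle$. Since
$|m_T|^2\le C/\Theta(T)$, Parseval's identity gives
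\be
\frac1N\sum_{\ve n}|S(\ve n)|^2\le\frac C{N\Theta(T)}\le
\frac{C}{(1+L/\sqrt T)^3}\to0 .
\ee
Thus $S(\ve n)\to0$ for all but a vanishing fraction of the separations $\ve n$ in
the box. For these, Lindeberg's theorem applied to the pair
$(\ve a(0),\ve a(\ve n))$ gives independent limits. The variance of the average in
Eq.~(\ref{Phi}) therefore tends to zero.

\subsubsection{Form of the limit}

Let $d_\mu(\ve y)$ be the distance from $2y_\mu$ to the nearest odd integer. In a
mirror configuration the only particles which can lie within unit distance of a
given one are its images in the nearest faces, edges and corner. The mean number
of neighbors within a distance $r\le1$ is consequently
\be
\mathcal N(r,s)\equiv\int_{|\ve x|<r}(1+\xi_*)\,d^3x
=\int ds'\,h(s-s')\int\frac{d\hat{\ve n}}{4\pi}\sum_{I}
\theta\Big(r^2-\sum_{\mu\in I}d_\mu^2\big(\ve Y(e^{\lambda s'}\hat{\ve n})\big)\Big).
\label{count}
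\ee
Here $I$ runs over the seven non-empty subsets of $\{1,2,3\}$, and $\theta$ is the
step function. We have written $\ve A=e^{-\lambda\tau}\hat{\ve n}$, where $\tau$
has the probability density
\be
h(\tau)=\lambda\sqrt{2/\pi}\,\exp\big(-3\lambda\tau-\tfrac12e^{-2\lambda\tau}\big).
\ee
The correlation function is thus an average over the solutions of
Eq.~(\ref{ode}), labeled by a direction, convolved with a known distribution of
time delays.

This limit is not Poissonian at any $s$. The NN of each particle is at distance
$d=\min_\mu d_\mu$, and lies exactly along an axis of the lattice. Moreover
$\sigma^{\ve n}=1$ for $\ve n\in2\Z^3$, so $\xi_*$ keeps delta function peaks at
these separations at all times, and they survive an average over angles. Nor is
the truncation of the force to the NN exact here: that force acts along one axis,
whereas Eq.~(\ref{f}) gives $|f_\mu|\ge|y_\mu|$ along all three until the first
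encounter.

\subsubsection{Small scale correlation properties}

Let $\mathcal N_1$ be the part of Eq.~(\ref{count}) due to particles on their first
infall, i.e., before $d$ first reaches $\varepsilon$. We show that
\be
c(s)\,r^{3/2}\le\mathcal N_1(r,s)\le C\,r^{3/2}\qquad
\text{for }2\varepsilon\le r\le\tfrac12 ,
\label{cusp}
\ee
with $c(s)>0$ and $C$ independent of the softening.

By symmetry we may take $\hat n_\mu\ge0$. During the first infall the force is
Newtonian and $f_\mu\ge y_\mu\ge0$. Each coordinate is then non-decreasing, and the
largest grows at least exponentially. The passage from $d=1/2$ to $d=\varepsilon$
therefore takes place within a bounded range of $s'$, the same for all
$\hat{\ve n}$ and $\varepsilon$, on which $h(s-s')$ is bounded below. By
Eqs.~(\ref{V}) and (\ref{energy}), $|\dot{\ve y}|^2\le C/d$. The time taken to go
from $d=r$ to $d=r/2$ is thus at least $cr^{3/2}$, which gives the lower bound.

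For the upper bound, note that the Newtonian $\partial_1v_2$ is harmonic in the
slab $0<x_1<1$. It vanishes on the boundary except at the sources, near which it
is $x_1/(4\pi|\ve x|^3)+O(|\ve x|)$. By the maximum principle it is non-negative.
Keeping one of the four terms in $f_1$ and using Eq.~(\ref{slab}), we get
$f_1\ge\partial_1v_2(d_1,0,0)\ge c/d_1^2$ for $d_1\le1/2$. Eq.~(\ref{ode}) gives
$d(\dot y_1^2+1)/dy_1\ge2f_1-\Gamma(\dot y_1^2+1)$, and hence $\dot y_1^2\ge c/d_1$
for small $d_1$. The time spent with $d_1<r$ is then at most $Cr^{3/2}$ for small
$r$, and the same holds for $d_2$ and $d_3$. As $h$ is bounded, and
$\mathcal N_1\le7$ for any $r\le 1$, the upper bound follows.

The first infall thus contributes a term of exact order $r^{-3/2}$ to the volume
averaged correlation function, down to the softening scale. Later passages can
only add to it. This is the exponent of radial two body fall, which is also the
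mechanism invoked for Poisson initial conditions in \cite{bs04}.

\section{Discussion}
\label{sec4}

We have shown that the evolution of a shuffled lattice in two phases becomes exact
as $\delta\to0$, provided the NN force of the second phase is replaced by the
force of the mirror images. The two phases then combine into the single formula
(\ref{intro}), and the fitted transition time is replaced by Eq.~(\ref{T}). The
approximate universality found in \cite{bjsm} comes from the weakness of the
correlations between neighboring displacements at the end of the first phase. The
exact universality found here has the opposite origin: PLT selects three modes,
and the central limit theorem fixes the distribution of their amplitudes.

The results have three limitations. Firstly, the softening is kept fixed as
$\delta\to0$. Secondly, the box must satisfy Eq.~(\ref{limit}). This allows it to
be arbitrarily large compared with the correlation length of the amplitudes,
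which is of order $\sqrt T$, but we have not treated the case in which
$L\to\infty$ at fixed $\delta$ first. Thirdly, the convergence is only logarithmic
in $\delta$. In a large box the amplitudes at a separation $n$ along the direction
of displacement have the asymptotic correlation
$\exp[-n^2/(8b_\parallel T)]$, and $b_\parallel\approx0.012$ in the static
case\footnote{Summing plane by plane as for Eq.~(\ref{f}), the longitudinal
eigenvalue along an axis is
$1+\sum_{\ve n\ne0}Q\sum_{j\ge1}e^{-jQ}(1-\cos jk)$, with $Q=2\pi|\ve n|$ and
$\ve n\in\Z^2$. Its first few terms give $\Lambda-0.026\,(k-\pi)^2$ near $k=\pi$,
and $b_\parallel$ is this coefficient divided by $2\lambda+\Gamma$.}. One therefore
needs $T\gg10$, whereas the first phase lasts at most about four dynamical times
in the simulations of \cite{bjsm}. Our results complement these simulations, and
do not prove the approximate universality observed in them.

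For cosmological simulations, $\delta\to0$ at fixed $N$ is the limit of infinite
starting red-shift. Let $\lambda_f<\lambda$ be the growth rate of the fluid,
obtained by replacing $\Lambda$ by $1$. At the time $T+s$ linear fluid theory
predicts displacements of order $\delta^{1-\lambda_f/\lambda}$, up to logarithms,
and these tend to zero. The particle system at the same time has the fully
non-linear correlations $\xi_*$, whatever the shape of the input power spectrum.
The departure from the fluid limit found in \cite{jm07} thus leads to a definite
non-linear state, which is a property of the lattice alone.

Our results concern fixed values of $s$, for which $\xi_*$ is tied to the lattice
spacing. They leave open whether the self-similar regime reached at much later
times retains any memory of the first phase, as was suggested in \cite{bjsm}. They
do, however, supply a test of this hypothesis, since they identify initial
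conditions whose first non-linear correlations are known and are not those of the
Poisson distribution.

\end{document}
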